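# Bounded Independence Fools Lipschitz Functions of Polynomials

Claude

*Autonomous unpublished manuscript*

## Abstract

Kane and Meka constructed a pseudorandom generator (PRG) that fools Lipschitz functions of degree $\ell$ polynomials on $\{1,-1\}^n$ with error $\varepsilon$ and seed-length $O((\log n+\log^2(\ell/\varepsilon))\,\ell^2/\varepsilon^2)$. Their generator hashes the coordinates into buckets and runs a PRG for halfspaces in each bucket.

We give a short, self-contained proof of their theorem by showing that no special construction is needed: every $O(\ell^2/\varepsilon^2)$-wise independent distribution works. This also lowers the seed-length to $O(\ell^2\varepsilon^{-2}\log n)$. The proof uses Parseval's identity, the Cauchy–Schwarz and Minkowski inequalities, and a few elementary integrals.

## 1 Introduction

How many random bits are needed to reproduce the distribution of a low-degree polynomial on the hypercube? We consider this question when the tests applied to the value of the polynomial are Lipschitz. Throughout, $n\ge2$, $\ell\geq 1$ and $0<\varepsilon\le 1$. We write $X$ for a uniform point of $\{1,-1\}^n$, $\|f\|=(\mathbb{E}|f(X)|^2)^{1/2}$, and $\|\psi\|_{Lip}$ for the Lipschitz constant of $\psi:\mathbb{R}\to\mathbb{R}$.

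**Definition 1.1.** A random point $Y\in\{1,-1\}^n$ *$\varepsilon$-fools Lipschitz functions of degree $\ell$ polynomials* if
$$\big|\mathbb{E}\,\psi(P(X))-\mathbb{E}\,\psi(P(Y))\big|\le\varepsilon\,\|\psi\|_{Lip}$$
for all Lipschitz $\psi$ and all real polynomials $P$ of degree at most $\ell$ with $\|P\|=1$. A generator has this property if its output on a uniform seed does.

The main theorem of Kane and Meka [KM, Theorem 1.2] is the following.

**Theorem 1.2** ([KM]). *There is an explicit generator with seed-length $O((\log n+\log^2(\ell/\varepsilon))\,\ell^2/\varepsilon^2)$ that $\varepsilon$-fools Lipschitz functions of degree $\ell$ polynomials.*

We derive it from a stronger statement.

**Theorem 1.3.** *There is an absolute constant $C$ such that, for $k\ge C\ell^2/\varepsilon^2$, every $k$-wise independent distribution on $\{1,-1\}^n$ $\varepsilon$-fools Lipschitz functions of degree $\ell$ polynomials. In particular, seed-length $O(\ell^2\varepsilon^{-2}\log n)$ suffices.*

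The only previous proof of Theorem 1.2 that we know is the original one. It hashes the coordinates, deletes the monomials that meet some bucket twice, and reduces to halfspaces by a hybrid argument. It then invokes the halfspace generator of Meka and Zuckerman [MZ], with seed-length $O(\log n+\log^2(1/\delta))$ for error $\delta$. That generator is itself a substantial result, resting on the Berry–Esseen theorem, a structural analysis of irregular halfspaces, and PRGs for branching programs. Our proof uses none of these ingredients. All it takes from pseudorandomness is the textbook construction of $k$-wise independent bits.

### 1.1 Bounded Independence and Threshold Functions

Bounded independence is known to fool halfspaces [DGJ+] and degree two threshold functions [DKN] on the hypercube. For Gaussian inputs, Kane [Kan] handled every constant degree, and Diakonikolas and Kane [DK] recently showed that $\tilde O(\ell^2/\varepsilon^2)$-wise independence fools degree $\ell$ threshold functions.

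The last of these is the closest in method to our work. It too produces low-degree polynomials by averaging a family of operators against a density with bounded Fourier support. Its analysis relies on finite propagation speed for the Ornstein–Uhlenbeck wave equation and on Gaussian anticoncentration. On the hypercube we use the noise operator and a commutator estimate instead. We make no claim about threshold functions.

### 1.2 Reed–Muller Codes and Sparsest Cut

Kane and Meka apply their generator to integrality gaps for uniform sparsest cut, building on the short code of Barak et al. [BGH+]. The generator enters that application only through an invariance principle for Reed–Muller codes [KM, Theorem A.1], which they prove by realizing the code as an instance of their hashing construction. In Section 5 we deduce this principle from the dual distance of the code alone. We do not revisit the rest of the sparsest cut argument.

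## 2 Proof Outline

Bounded independence preserves expectations of low-degree functions, so we look for low-degree approximations to functions of $P$.

**An operator that nearly commutes with $P$.** We first build a linear operator $\Pi$ that fixes constants, outputs functions of degree $O(\ell^2/\delta^2)$, and commutes with multiplication by $P$ up to error $\delta$. The noise operator $T_z$ nearly commutes with $P$ when $z$ is suitably close to $1$, even for complex $z$. It multiplies the degree $j$ part of a function by $z^j$. So we let $\Pi$ be the average of $T_z$ over a random $z$ near $1$ whose high moments vanish.

**Resolvents.** We apply $\Pi$ to $r=1/(P-t-is)$. Since $(P-t-is)r=1$ and $\Pi1=1$, the low-degree function $q=\Pi r$ nearly satisfies the same equation. The residual $\eta=1-(P-t-is)q$ again has low degree, so its mean square is the same under every distribution with enough independence. This shows that $r$ is fooled, with error quadratic in $\eta$. Finally, the sign function is an integral of real parts of resolvents, and a Lipschitz function is an integral of shifted sign functions.

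Several of the tools are classical. Our density for $z$ is a generalized Jackson kernel [DL]. Averages of complex noise operators were used for polynomial inequalities on the cube by Eskenazis and Ivanisvili [EI]. Errors quadratic in a residual are familiar from Gaussian quadrature [GM]. Comparing distributions through their resolvents is standard in random matrix theory [Bai]. We prove everything we need from these sources.

## 3 Preliminaries

### 3.1 Bounded Independence

Functions on the cube may be complex-valued. We write $f=\sum_{I\subseteq[n]}\hat f(I)x^I$, where $x^I=\prod_{i\in I}x_i$. The degree of $f$ is the largest $|I|$ with $\hat f(I)\neq0$, and $\deg(fg)\le\deg f+\deg g$. We abbreviate $\mathbb{E}f(X)$ to $\mathbb{E}f$.

A random point $Y\in\{1,-1\}^n$ is *$k$-wise independent* if every set of at most $k$ of its coordinates is uniformly distributed. In that case $\mathbb{E}f(Y)=\mathbb{E}f$ whenever $\deg f\le k$.

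Such a $Y$ can be generated explicitly from $k\lceil\log_2n\rceil$ bits. Evaluate a random polynomial of degree less than $k$ at $n$ distinct points of the field with $2^{\lceil\log_2 n\rceil}$ elements, and keep the first bit of each value.

### 3.2 The Noise Operator

For $z\in\mathbb{C}$ and $S\subseteq[n]$, define
$$T_zf=\sum_I z^{|I|}\hat f(I)\,x^I,\qquad \partial_Sf=\sum_{I\supseteq S}\hat f(I)\,x^{I\setminus S}.$$
Then $T_z1=1$ and $\mathbb{E}[f\cdot T_zg]=\mathbb{E}[g\cdot T_zf]$, with no complex conjugation. We use two standard identities. For real $|z|<1$, the first is Plancherel's identity for a biased product measure (see [OD, Chapter 8]).

**Fact 3.1.** *For all $f,g$, all $z\in\mathbb{C}$ and all $a\ge0$,*
$$T_z(fg)=\sum_S(1-z^2)^{|S|}\,(T_z\partial_Sf)(T_z\partial_Sg),\tag{3.1}$$
$$\sum_Sa^{|S|}\,\|T_z\partial_Sf\|^2=\sum_I|\hat f(I)|^2\,(a+|z|^2)^{|I|}.\tag{3.2}$$

*Proof.* By bilinearity, it suffices to check (3.1) for $f=x^I$ and $g=x^J$. The right side is then
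$$z^{|I\triangle J|}x^{I\triangle J}\sum_{S\subseteq I\cap J}(1-z^2)^{|S|}(z^2)^{|I\cap J|-|S|}=z^{|I\triangle J|}x^{I\triangle J},$$
which equals the left side. By Parseval, the left side of (3.2) is $\sum_I|\hat f(I)|^2\sum_{S\subseteq I}a^{|S|}|z|^{2(|I|-|S|)}$, and the binomial theorem finishes the proof. $\square$

## 4 Fooling Lipschitz Functions of Polynomials

Fix a real polynomial $P$ of degree at most $\ell$ with $\|P\|=1$. For a linear operator $A$ on functions on the cube, write
$$[A,P]f=A(Pf)-P\cdot Af.$$

### 4.1 An Operator That Nearly Commutes with $P$

**Lemma 4.1.** *Let $0<\delta\le1$. There are a linear operator $\Pi$ with $\Pi1=1$ and a function $W\ge0$ with $\mathbb{E}W\le\delta^2$ such that, for every $f$,*
$$\deg(\Pi f)\le288\,\ell^2/\delta^2\qquad\text{and}\qquad\|[\Pi,P]f\|^2\le\mathbb{E}\big[W|f|^2\big].$$

We first bound the commutator for a single noise operator. For $|z|<1$, put
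$$\gamma(z)=\frac{|1-z|^2}{1-|z|}.$$

**Claim 4.2.** *For $|z|<1$ there is a function $W_z\ge0$, depending continuously on $z$, such that $\mathbb{E}W_z\le(1+4\gamma(z))^\ell-1$ and $\|[T_z,P]f\|^2\le\mathbb{E}[W_z|f|^2]$ for every $f$.*

*Proof.* Let $\sigma=1-|z|^2$ and $\lambda=|1-z^2|^2/\sigma$, and define
$$W_z=|T_zP-P|^2+\sum_{S\ne\emptyset}\lambda^{|S|}\,|T_z\partial_SP|^2.$$
For any $g$, identity (3.1) gives
$$[T_z,P]g=(T_zP-P)\,T_zg+\sum_{S\neq\emptyset}(1-z^2)^{|S|}(T_z\partial_SP)(T_z\partial_Sg).$$
Since $|1-z^2|=\sqrt{\lambda\sigma}$, Cauchy–Schwarz gives the pointwise bound
$$\big|[T_z,P]g\big|\le\sqrt{W_z\,G},\qquad\text{where }G=\sum_S\sigma^{|S|}|T_z\partial_Sg|^2.$$
By (3.2), $\mathbb{E}G=\|g\|^2$. The symmetry of $T_z$ now yields
$$\big|\mathbb{E}\big[g\cdot[T_z,P]f\big]\big|=\big|\mathbb{E}\big[f\cdot[T_z,P]g\big]\big|\le\big(\mathbb{E}[W_z|f|^2]\big)^{1/2}\,\|g\|.$$
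Taking $g$ to be the complex conjugate of $[T_z,P]f$ proves the commutator bound.

It remains to bound $\mathbb{E}W_z$. By Parseval and (3.2), it is the average, with weights $\hat P(I)^2$, of the quantities
$$|1-z^j|^2+(\lambda+|z|^2)^j-|z|^{2j},\qquad j=|I|\le\ell.$$
Write $\gamma=\gamma(z)$. We have $|1-z|\le\gamma$ and $\lambda\le(1+|z|)\gamma\le2\gamma$. Hence
$$|1-z^j|^2\le2|1-z^j|\le2j\gamma\qquad\text{and}\qquad(\lambda+|z|^2)^j-|z|^{2j}\le(1+2\gamma)^j-1,$$
the latter by binomial expansion. The two bounds sum to at most $(1+4\gamma)^j-1\le(1+4\gamma)^\ell-1$. $\square$

Next we choose the noise parameter.

**Claim 4.3.** *For every integer $m\ge1$ there is a random $z$ on the circle $|z|=1-1/m$ such that*
$$\mathbb{E}_z\,z^j=0\ \text{ for all }j>(\ell+1)(m-1),\qquad\mathbb{E}_z\,(1+4\gamma(z))^\ell\le(1+72/m)^\ell.$$

*Proof.* On the unit circle, let
$$h(w)=|1+w+\dots+w^{m-1}|^2=\sum_{|j|<m}(m-|j|)\,w^j.$$
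Draw $w$ with density proportional to $h^{\ell+1}$, and set $z=(1-1/m)w$. The density is a trigonometric polynomial of degree $(\ell+1)(m-1)$, which gives the first assertion.

Since $\sqrt h\le m$ and $|1-w|\sqrt h=|1-w^m|\le2$, we have
$$|1-z|\le\frac1m+|1-w|\le\frac3{\sqrt h}.$$
Thus $4\gamma(z)\le36m/h$. Let $\nu$ be the probability measure on the unit circle with density proportional to $h$. By Parseval,
$$\|h\|_{L^\ell(\nu)}\ge\|h\|_{L^1(\nu)}=\frac1m\sum_{|j|<m}(m-|j|)^2=\frac{2m^2+1}{3}\ge\frac{m^2}2.$$
Minkowski's inequality therefore gives
$$\mathbb{E}_z\,(1+4\gamma(z))^\ell\le\frac{\int(h+36m)^\ell\,d\nu}{\int h^\ell\,d\nu}\le\Big(1+\frac{36m}{\|h\|_{L^\ell(\nu)}}\Big)^\ell\le\Big(1+\frac{72}m\Big)^\ell.\qquad\square$$

*Proof of Lemma 4.1.* Take $z$ from Claim 4.3 with $m=\lceil144\ell/\delta^2\rceil$, and set $\Pi=\mathbb{E}_zT_z$ and $W=\mathbb{E}_zW_z$. Then $\Pi1=1$, and $\deg(\Pi f)\le(\ell+1)(m-1)\le288\ell^2/\delta^2$. By convexity and Claim 4.2,
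$$\|[\Pi,P]f\|^2\le\mathbb{E}_z\|[T_z,P]f\|^2\le\mathbb{E}[W|f|^2].$$
Finally, $\mathbb{E}W\le(1+72/m)^\ell-1\le e^{\delta^2/2}-1\le\delta^2$. $\square$

### 4.2 From Resolvents to Lipschitz Functions

Fix $\Pi$ and $W$ as in Lemma 4.1, and let $d=288\ell^2/\delta^2$. Let $Y$ be $k$-wise independent with $k\ge2(d+\ell)$. For $s>0$, define
$$R_s(u)=\operatorname{Re}\frac1{u-is}=\frac u{u^2+s^2},\qquad\Delta(s)=\int_{\mathbb{R}}\big|\mathbb{E}R_s(P(X)-t)-\mathbb{E}R_s(P(Y)-t)\big|\,dt.$$

**Lemma 4.4.** *For every $s>0$, $\Delta(s)\le2\pi\delta^2/s^2$.*

*Proof.* Fix $t\in\mathbb{R}$, and set
$$r=\frac1{P-t-is},\qquad q=\Pi r,\qquad\eta=1-(P-t-is)\,q.$$
Multiplying the last equation by $r$ gives $r=q+\eta r$. Substituting this identity into itself,
$$r=q+\eta q+\eta^2r.$$
Both $q+\eta q$ and $|\eta|^2$ have degree at most $2(d+\ell)$, so each has the same mean under $X$ and under $Y$. Also $|\eta^2r|\le|\eta|^2/s$ at every point. Therefore
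$$|\mathbb{E}r(X)-\mathbb{E}r(Y)|\le\frac2s\,\|\eta\|^2.$$
Because $1=\Pi1=\Pi\big((P-t-is)r\big)$, we have $\eta=[\Pi,P]r$. Lemma 4.1 now gives
$$|\mathbb{E}r(X)-\mathbb{E}r(Y)|\le\frac2s\,\mathbb{E}\left[\frac W{(P-t)^2+s^2}\right].$$
The integral of the right side over $t$ is $2\pi\,\mathbb{E}W/s^2$. Since $\operatorname{Re}r=R_s(P-t)$, the lemma follows. $\square$

*Proof of Theorem 1.3.* Set $\delta=\varepsilon/6$, so that $2(d+\ell)\le C\ell^2/\varepsilon^2$ for an absolute constant $C$. For all real $a,b,u$,
$$\psi(a)-\psi(b)=\frac12\int_{\mathbb{R}}\psi'(t)\big(\operatorname{sign}(a-t)-\operatorname{sign}(b-t)\big)\,dt,\qquad\operatorname{sign}(u)=\frac2\pi\int_0^\infty R_s(u)\,ds,$$
where $\operatorname{sign}(0)=0$. Take $a=P(X)$ and $b=P(Y)$, and average. All expectations are finite sums, so the triangle inequality and Tonelli's theorem give
$$\big|\mathbb{E}\psi(P(X))-\mathbb{E}\psi(P(Y))\big|\le\frac{\|\psi\|_{Lip}}\pi\int_0^\infty\Delta(s)\,ds.\tag{4.1}$$
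By Lemma 4.4, $\int_\delta^\infty\Delta(s)\,ds\le2\pi\delta$. For $s<\delta$, we compare $R_s$ with $R_\delta$:
$$\int_{\mathbb{R}}|R_s-R_\delta|\,du=2\int_0^\infty\Big(\frac u{u^2+s^2}-\frac u{u^2+\delta^2}\Big)du=2\ln\frac\delta s.$$
Hence $\Delta(s)\le\Delta(\delta)+4\ln(\delta/s)\le2\pi+4\ln(\delta/s)$, and so $\int_0^\delta\Delta(s)\,ds\le(2\pi+4)\delta$.

The right side of (4.1) is thus at most $(4+4/\pi)\,\delta\,\|\psi\|_{Lip}\le0.9\,\varepsilon\,\|\psi\|_{Lip}$. The seed-length follows from Section 3.1. $\square$

*Proof of Theorem 1.2.* Use the generator of Section 3.1 with $k=\lceil C\ell^2/\varepsilon^2\rceil$. It has error at most $\varepsilon$ by Theorem 1.3, and its seed-length $O(\ell^2\varepsilon^{-2}\log n)$ is within the required bound. $\square$

## 5 Invariance over Reed–Muller Codes

Let $\mathsf{RM}(b,D)\subseteq\{1,-1\}^{2^b}$ consist of the truth tables of $b$-variate polynomials over $\mathbb{F}_2$ of degree at most $D$. For $D<b$ its dual distance is $2^{D+1}$ [MS, Chapter 13], and otherwise it is the whole cube. In either case a uniform codeword is $2^D$-wise independent. Let $\zeta(u)$ be the squared distance from $u$ to $[0,1]$.

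**Corollary 5.1** ([KM, Theorem A.1]). *Let $n=2^b$, and let $Y$ be uniform on $\mathsf{RM}(b,D)$, where $D\ge2\log_2(\ell/\varepsilon)+c$ for a large enough absolute constant $c$. Then every real $P$ of degree at most $\ell$ with $\|P\|=1$ satisfies*
$$|\mathbb{E}\,\zeta(P(X))-\mathbb{E}\,\zeta(P(Y))|\le\varepsilon.$$

*Proof.* As in [KM], write $\zeta(u)=u^2+\psi(u)$, where $\|\psi\|_{Lip}=2$. Since $2^D\ge2\ell$, the function $P^2$ has the same mean under $X$ and $Y$. Apply Theorem 1.3 to $\psi$ with error $\varepsilon/2$. $\square$

The same proof applies to every binary linear code whose dual distance is at least a large enough constant times $\ell^2/\varepsilon^2$.
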